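# Unconditionally structure-preserving linear schemes of every order for the time-fractional Allen–Cahn equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou, Qiao and Tang constructed a linear scheme of order min{1+α, 2−α} for the time-fractional Allen–Cahn equation that preserves the maximum bound principle and the variational energy law on every time mesh. We show that these two properties impose no order barrier. For every α∈(0,1) and every prescribed order, we construct a linear scheme that has both properties on every mesh. It uses only constant-coefficient Poisson solves, with no cut-off or auxiliary variable. We also give a second-order exponential scheme with both properties. Its maximum-norm error estimate holds on arbitrary meshes and for arbitrary initial data in [−1,1], uniformly in the spatial grid.

## 1. Known results and what is new

Consider

$$\partial_t^\alpha\phi-\varepsilon^2\Delta\phi+f(\phi)=0,\qquad 0<\alpha<1,$$

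where $\partial_t^\alpha\phi=\omega_{1-\alpha}*\phi_t$ and $\omega_\beta(t)=t^{\beta-1}/\Gamma(\beta)$. Solutions obey the maximum bound principle (MBP) $|\phi|\le1$. If $E$ is the free energy, then the variational energy of Liao, Tang and Zhou [5],

$$E(\phi)+\tfrac12\,\omega_\alpha*\|\partial_t^\alpha\phi\|^2,\tag{1}$$

is nonincreasing. The best previous results known to us on preserving these properties are as follows.

| Scheme | Order | MBP | Energy |
|---|---|---|---|
| Hou–Qiao–Tang [1], linear | min{1+α, 2−α} | unconditional | discrete form of (1) decreases unconditionally |
| Zhang–Fu [2], linear L1 | 2−α | unconditional | stability of an auxiliary-variable energy |
| Zhang–Fu [2], linear Alikhanov | 2 | step restriction | stability of an auxiliary-variable energy |
| Zhang–Zhang–Fu [3] (2026), linear | 2 | step ratios ≥ 4/7 and $\tau^\alpha\lesssim(\varepsilon^2/h^2+\kappa)^{-1}$ | bounded by the initial energy plus a correction |

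The nonlinear schemes of [4, 5] also restrict the step size to obtain the MBP. The error estimates of [1, 3] assume time regularity of the solution and bounds on the step ratios. Higher-order schemes are left as future work in [1]. The L2 operator of order 3−α is inverse-monotone on suitable meshes [16], but this is weaker than the sign condition on the weights used to prove an unconditional MBP.

For α=1, unconditionally positive multistep and Runge–Kutta methods have order at most one [9]. Exponential methods reach order two with both properties [10, 11]. The arbitrary-order methods of [12] use rescaling and a step restriction.

We prove two results.

* **Theorem 1** attains every order with both properties unconditional. The algorithm is that of [1], with new weights and more corrector sweeps. The new ingredient is an arbitrarily accurate Caputo formula that retains the positivity and convexity properties of the L1 weights.
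* **Theorem 2** attains order two with both properties unconditional, and the dissipated energy is exactly the functional (1). The error estimate needs no step-ratio condition and no smoothness of the data. The fast sum-of-exponentials version is covered.

In both theorems the required time regularity is proved rather than assumed.

## 2. Setting and main theorems

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm on $\mathbb R^M$; the cell-volume factor is immaterial. Let $\mathcal L$ be a symmetric matrix with nonpositive off-diagonal entries and nonnegative row sums. The matrix $-\varepsilon^2\Delta_h$ of [1] is an example.

Let $F\in C^\infty(\mathbb R)$ and $f=F'$, with $f(-1)\le0\le f(1)$. Fix $\kappa>0$ with $\kappa\ge\max_{[-1,1]}f'$, and put

$$Q=[-1,1]^M,\qquad A=\mathcal L+\kappa I,\qquad g(s)=\kappa s-f(s),\qquad \ell=\max_{[-1,1]}g'.$$

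On $[-1,1]$, the function $g$ is nondecreasing and $|g|\le\kappa$. We discretize

$$\partial_t^\alpha u+Au=g(u),\qquad u(0)=u^0\in Q.\tag{2}$$

The spatial error is treated in Section 7. The free energy is

$$E(x)=\tfrac12\langle\mathcal Lx,x\rangle+\sum_iF(x_i)=\tfrac12\langle Ax,x\rangle-W(x),$$

where $\nabla W=g$, so $W$ is convex on $Q$. Diagonal dominance gives

$$\|(\zeta+A)x\|_\infty\ge(\operatorname{Re}\zeta+\kappa)\|x\|_\infty\qquad(\operatorname{Re}\zeta\ge0).\tag{3}$$

Let $0=T_0<\dots<T_N=T$ be any mesh. Put $J_j=[T_{j-1},T_j]$, $H_j=T_j-T_{j-1}$, and

$$\Xi(\sigma,q)=\max_j\,T_j^\sigma(H_j/T_j)^q.$$

On the graded mesh $T_j=T(j/N)^\gamma$, $\gamma\ge1$, we have $H_j/T_j\le\gamma/j$. Hence $\Xi(\sigma,q)=O(N^{-\min\{q,\gamma\sigma\}})$.

Both schemes use one predictor and $m\ge1$ correctors. Constants $C$ may depend on $\alpha,T,F,\kappa$ and the fixed parameters of the scheme. They do not depend on the mesh, on $M$ or on $\mathcal L$. They depend on $u^0$ only where stated.

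### Scheme A

Fix an integer $p\ge2$, a number $\rho\ge1$, and a multiple $L=(2p+2)L'$ of $2p+2$ such that

$$L^{1-\alpha}\ge\frac{80\,p^2(2p+2)^{p+1}(1+\rho)^{p+4}}{\alpha(1-\alpha)}.\tag{4}$$

Divide each $J_j$ into $L$ equal substeps. This gives nodes $t_0<\dots<t_{NL}$ and steps $\tau_n=t_n-t_{n-1}$. Since $L$ depends only on $\alpha,p,\rho$, the substeps can be arbitrarily long. Let $\Pi$ denote piecewise linear interpolation at these nodes.

The *samples* of $J_j$ are the indices $(j-1)L+i$ with $1\le i\le L/2$. They form $L'$ residue classes modulo $L'$. Each class gives $p+1$ nodes with spacing $H_j/(2p+2)$. For a sequence $U=(U^k)$, let $P_jU$ be the **average of the $L'$ Lagrange interpolants** of $U$ on these classes. The operator $P_j$ reproduces polynomials of degree $p$.

Call $J_j$ *active* if $j\ge2$ and $H_j\le\rho\min\{H_{j-1},H_{j+1}\}$, where $H_{N+1}:=H_N$. Define

$$\widehat U=\Pi U+(I-\Pi)P_{j-1}U\ \text{ on active }J_j,\qquad \widehat U=\Pi U\ \text{ elsewhere.}$$

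The discrete derivative is the exact Caputo derivative of this interpolant:

$$\mathsf D_nU:=\partial_t^\alpha\widehat U(t_n)=\sum_{k=0}^{n-1}b_{n,k}(U^n-U^k)=\sum_{k=1}^na_{n,k}(U^k-U^{k-1}),\qquad a_{n,k}=\sum_{i<k}b_{n,i}.$$

The scheme starts from $U^0=u^0$. At step $n$, set $V_{-1}=U^{n-1}$ and solve

$$(a_{n,n}+A)V_i=\sum_{k<n}b_{n,k}U^k+g(V_{i-1}),\quad i=0,\dots,m;\qquad U^n=V_m.\tag{5}$$

With the L1 weights and $m=1$, this is the scheme of [1].

Let $\pi_{n,k}$ be the weights of the associated discrete fractional integral, defined by the identity $U^n-U^0=\sum_{k=1}^n\pi_{n,k}\mathsf D_kU$ for all sequences $U$. These are the complementary kernels used in [1, 7]. The discrete form of (1) is

$$\mathcal E_n=E(U^n)+\tfrac12\sum_{k=1}^n\pi_{n,k}\|\mathsf D_kU\|^2.$$

**Theorem 1.** For every mesh and every $u^0\in Q$, Scheme A has the following properties.

(a) $U^n\in Q$ for all $n$.

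(b) $\pi_{n,k}\ge0$ and $\mathcal E_n\le\mathcal E_{n-1}$. The energy $E(U^n)+\frac12\sum_{k<n}b_{n,k}\|U^n-U^k\|^2$, a discrete form of the one in [8], is also nonincreasing.

(c) With $C$ depending also on a bound for $\|Au^0\|_\infty$,

$$\max_n\|U^n-u(t_n)\|_\infty\le C\,\Xi(\alpha,q).$$

Here $q=\min\{p+1-\alpha,\,1+m\alpha\}$ if $\rho^{-1}\le H_{j+1}/H_j\le\rho$ for all $j$. On all other meshes, $q=\min\{2-\alpha,\,1+m\alpha\}$.

In particular, take $m\ge p/\alpha-1$ and a graded mesh with $\gamma\ge(p+1-\alpha)/\alpha$, for which $\rho=2^\gamma$ is admissible. Then the error is $O(N^{-(p+1-\alpha)})$, and $p$ is arbitrary.

### Scheme B

Call a kernel $K$ *admissible* if $K=\omega_\alpha$, or if $K(t)=\sum_jw_je^{-r_jt}$ is a finite sum with $w_j,r_j>0$. For bounded measurable $G$, let $U=\mathcal S_KG$ be the continuous solution of

$$U=u^0+K*v,\qquad v=G-AU.$$

Then $\mathcal S_KG=u^0+\mathcal R*(G-Au^0)$, where the resolvent $\mathcal R$ solves $\mathcal R+AK*\mathcal R=KI$. For $K=\omega_\alpha$ we have $v=\partial_t^\alpha U$ and $\mathcal R(t)=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha A)$, a Mittag-Leffler function.

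Scheme B works on the mesh $(T_n)$ without subdivision. It constructs $G$ step by step, and its output is $U=\mathcal S_KG$. Write $U^n=U(T_n)$. On $(T_{n-1},T_n]$ take

$$G(t)=g(U^{n-1})+\frac{t-T_{n-1}}{H_n}\,z.\tag{6}$$

The resulting value at $T_n$ is $V_0+\Phi_nz$, where $V_0$ is the value for $z=0$ and

$$\Phi_n=\int_0^{H_n}\mathcal R(H_n-s)\,\frac{s}{H_n}\,ds.$$

Set $z_0=0$ and compute

$$z_i=g(V_{i-1})-g(U^{n-1}),\qquad V_i=V_0+\Phi_nz_i,\qquad i=1,\dots,m.\tag{7}$$

Finally take $z=z_m$ in (6), so that $U^n=V_m$. Fractional exponential integrators of this type go back to [13].

**Theorem 2.** For every admissible $K$, every mesh and every $u^0\in Q$, Scheme B has the following properties.

(a) $U(t)\in Q$ for all $t\in[0,T]$.

(b) The energy $\mathcal E(t)=E(U(t))+\frac12(K*\|v\|^2)(t)$ satisfies $\mathcal E(T_n)\le\mathcal E(T_{n-1})$.

(c) If $K\le\omega_\alpha$ on $(0,T]$ and $q=\min\{2,1+m\alpha\}$, then

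$$\max_{[0,T]}\|U-u\|_\infty\le C\Big(\Xi(\alpha,q)+\|A\|_\infty^2\,\|K-\omega_\alpha\|_{L^1(0,T)}\Big),$$

with $C$ independent of $u^0$. If $C$ may depend on a bound for $\|Au^0\|_\infty$, then $\Xi(\alpha,q)$ can be replaced by $\Xi(2\alpha,q)$.

Thus $m=\lceil1/\alpha\rceil$ gives order two. The last term vanishes for $K=\omega_\alpha$. Lemma 8 below gives exponential sums for which it is exponentially small.

## 3. Scheme A preserves both structures

Put $c=1/\Gamma(1-\alpha)$ and $w(t)=-\omega_{1-\alpha}'(t)=c\alpha t^{-1-\alpha}$. Suppose $y$ is absolutely continuous on $[0,t]$ and Lipschitz near $t$, and extend it by $y(0)$ to negative times. Integration by parts gives

$$\partial_t^\alpha y(t)=\int_{-\infty}^tw(t-s)\,\big(y(t)-y(s)\big)\,ds.\tag{8}$$

We also use

$$\int_0^\infty w(x)\min\{\tau,x\}\,dx=\frac{c\,\tau^{1-\alpha}}{1-\alpha}.\tag{9}$$

Let $\varphi_k$ be the hat function at $t_k$, with $\varphi_0=1$ on $(-\infty,0]$. The L1 weights are the values at $t=t_n$ of

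$$\bar b_k(t)=\int w(t-s)\varphi_k(s)\,ds\quad(t\ge t_{k+1}),$$

$$\bar a_k(t)=\sum_{i<k}\bar b_i(t)=\frac1{\tau_k}\int_{t_{k-1}}^{t_k}\omega_{1-\alpha}(t-s)\,ds\quad(t\ge t_k).$$

These functions are positive and decrease to zero. For $k\ge1$, differentiation under the integral gives

$$\frac{\alpha}{t-t_{k-1}}\le-\frac{\bar a_k'}{\bar a_k}\le\frac{\alpha}{t-t_k},\qquad-\frac{\bar b_k'}{\bar b_k}\ge\frac{1+\alpha}{t-t_{k-1}}.\tag{10}$$

Far from $t_k$ there is a gap between these two decay rates. Scheme A spreads its correction over many distant nodes so that the perturbation fits inside this gap.

**Lemma 3.** On every mesh, $a_{n,n}=\tau_n^{-\alpha}/\Gamma(2-\alpha)$ and $b_{n,0}\ge\omega_{1-\alpha}(t_n)$. Moreover:

* (K1) $b_{n,k}\ge\frac9{10}\bar b_k(t_n)>0$ for $0\le k<n$;
* (K2) $b_{n,k}\le b_{n-1,k}$ for $0\le k\le n-2$;
* (K3) $b_{n,k}/a_{n,k}\le b_{n-1,k}/a_{n-1,k}$ for $1\le k\le n-2$.

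*Proof.* **Step 1: reduction.** The L1 weights satisfy (K1) and (K2). They also satisfy (K3), because by (10) the ratio $\bar a_{k+1}/\bar a_k=1+\bar b_k/\bar a_k$ is nonincreasing.

Write $P_jU=\sum_k\chi_kU^k$, summed over the samples of $J_j$. If $k$ is a sample of $J_j$ and $J_{j+1}$ is active, put $\psi_k=(I-\Pi)\chi_k$ on $J_{j+1}$ and $\psi_k=0$ elsewhere. For all other $k$, put $\psi_k=0$. Since $\sum_k\chi_k=1$, the $\psi_k$ belonging to the samples of one interval sum to zero. By (8),

$$b_{n,k}=\bar b_k(t_n)+\beta_k(t_n),\qquad \beta_k(t)=\int_{-\infty}^tw(t-s)\psi_k(s)\,ds.$$

The samples of an interval are consecutive indices. Hence $a_{n,k}-\bar a_k(t_n)$ vanishes if $k$ is not a sample. If $k$ is a sample, this difference equals $\sum_i\beta_i(t_n)$, summed over the samples $i<k$ of the same interval.

So $a_{n,k}$ and $b_{n,k}$ are the L1 weights unless $k$ is a sample of some $J_j$, the interval $J_{j+1}$ is active, and $t_n>T_j$. This proves the assertions about $a_{n,n}$ and $b_{n,0}$. Since $T_j$ is a node, it remains to treat such $k$ at times $t\ge T_j$.

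An affine change of time multiplies all weights by the same factor. We may therefore assume $J_j=[0,1]$ and $J_{j+1}=[1,1+H]$. Then $H\le\rho$, and the substep in $J_{j+1}$ is $\tau=H/L\le1$.

**Step 2: size of the perturbation.** The polynomial $\chi_k$ is $1/L'$ times a Lagrange basis polynomial. Its product formula gives

$$|\chi_k''|\le\Lambda/L\ \text{ on }[0,1+\rho],\qquad\Lambda=p^2(2p+2)^{p+1}(1+\rho)^{p-2}.\tag{11}$$

Thus $|\psi_k(s)|\le\frac{\Lambda}{2L}(s-t_{i-1})(t_i-s)$ on each substep $[t_{i-1},t_i]$ of $J_{j+1}$.

Put $t_*=1+H+\tau/\rho\le2+\rho$. If $t$ is a node in $J_{j+1}$ or $t=t_*$, then (9) gives

$$|\beta_k(t)|\le\frac{c\Lambda\tau^{2-\alpha}}{2(1-\alpha)L}.$$

On $[1,t_*]$, replace $\beta_k$ by its piecewise linear interpolant at these points. Because $J_{j+1}$ is active, no node lies in $(1+H,t_*)$, so the nodal values do not change. The interpolation points are at least $\tau/\rho$ apart, so

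$$|\beta_k'|\le\frac{c\Lambda\rho\,\tau^{1-\alpha}}{(1-\alpha)L}\quad\text{a.e. on }[1,t_*].$$

For $t>t_*$,

$$|\beta_k'(t)|\le\frac{\Lambda\tau^2}{8L}\int_1^{1+H}|w'(t-s)|\,ds.$$

This integral is at most $w(\tau/\rho)\le c\rho^2\tau^{-1-\alpha}$. If $t\ge2+2\rho$, it is also at most $\rho|w'(t/2)|\le16c\rho\,t^{-2-\alpha}$. Combining these bounds with $\tau^{1-\alpha}\le\rho L^{\alpha-1}$ and (4), we get for a.e. $t\ge1$

$$|\beta_k'(t)|\le\frac{c\Lambda\rho^2(2+2\rho)^3\tau^{1-\alpha}}{(1-\alpha)L}\,t^{-2-\alpha}\le\frac{c\alpha}{10L}\,t^{-2-\alpha}.\tag{12}$$

**Step 3: comparison.** For $t\ge1$ put $b=\bar b_k+\beta_k$ and $a=\bar a_k+\sum_i\beta_i$, summed over the samples $i<k$ of $J_j$. Then $b(t_n)=b_{n,k}$ and $a(t_n)=a_{n,k}$.

The hat function $\varphi_k$ is supported in $[0,1)$ and has integral $1/L$. Therefore

$$-\bar b_k'\ge\frac{c\alpha}{L}t^{-2-\alpha},\qquad-\bar a_k'\ge c\alpha t^{-1-\alpha}\ge c\alpha t^{-2-\alpha}.$$

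The sum defining $a$ has fewer than $L$ terms, so (12) gives

$$|b'-\bar b_k'|\le\tfrac1{10}|\bar b_k'|,\qquad|a'-\bar a_k'|\le\tfrac1{10}|\bar a_k'|.$$

In particular $b$ decreases, which is (K2). All these functions vanish at infinity. Integrating over $[t,\infty)$ gives $|b-\bar b_k|\le\bar b_k/10$ and $|a-\bar a_k|\le\bar a_k/10$. This proves (K1).

Finally, $t-t_k\ge\frac12\ge3/L$, so $t-t_{k-1}\le\frac43(t-t_k)$. Using (10) and $1+\alpha\ge2\alpha$,

$$-\frac{b'}b\ \ge\ \frac9{11}\,\frac{1+\alpha}{t-t_{k-1}}\ \ge\ \frac{27}{22}\,\frac{\alpha}{t-t_k}\ \ge\ \frac{11}9\,\frac{\alpha}{t-t_k}\ \ge\ -\frac{a'}a .$$

Hence $b/a$ is nonincreasing, which is (K3). ∎

That kernel inequalities of this kind yield a discrete gradient structure is due to Liao and coauthors [6, 7]. We include a proof.

**Lemma 4.** We have $\pi_{n,k}\ge0$. For any sequence $U$, put $v^n=\mathsf D_nU$, $\delta^n=U^n-U^{n-1}$ and $\mathcal M_n=\frac12\sum_{k=1}^n\pi_{n,k}\|v^k\|^2$. Then

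$$\langle v^n,\delta^n\rangle\ge\mathcal M_n-\mathcal M_{n-1}+\tfrac12a_{n,n}\|\delta^n\|^2.$$

*Proof.* Let $(\theta_{n,k})$ be the inverse of the lower triangular matrix $(a_{n,k})$. Then $\pi_{n,k}=\sum_{j=k}^n\theta_{j,k}$ and $\sum_{j=k}^n\pi_{n,j}a_{j,k}=1$. Subtracting this last identity for $k+1$ from that for $k<n$ gives

$$\pi_{n,k}a_{k,k}=\sum_{j=k+1}^n\pi_{n,j}b_{j,k}.$$

Since $\pi_{n,n}>0$, downward induction on $k$ gives $\pi_{n,k}\ge0$.

Fix $k<n$ and put $\varrho_j=a_{j,k}/a_{j,k+1}$ for $j>k$. By (K3), $\varrho_j$ is nondecreasing. The inverse relations for columns $k$ and $k+1$ give

$$\theta_{n,k}a_{k,k}+\sum_{j=k+1}^{n-1}\theta_{n,j}a_{j,k+1}(\varrho_j-\varrho_n)=-\varrho_n\mathbf 1_{\{n=k+1\}}.$$

Downward induction on $k$ gives $\theta_{n,k}\le0$. For $n\ge2$, (K2) and $a_{j,1}=b_{j,0}$ then give

$$0=\sum_j\theta_{n,j}a_{j,1}\le a_{n,1}\sum_j\theta_{n,j}.$$

Put $v^0=0$, $c_0=\sum_j\theta_{n,j}$, and $c_k=-\theta_{n,k}$ for $1\le k<n$. The $c_k$ are nonnegative and sum to $1/a_{n,n}$. Moreover

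$$\delta^n=\sum_{k<n}c_k(v^n-v^k),\qquad\mathcal M_n-\mathcal M_{n-1}=\tfrac12\sum_{k<n}c_k\big(\|v^n\|^2-\|v^k\|^2\big).$$

By the Cauchy–Schwarz inequality,

$$\langle v^n,\delta^n\rangle-(\mathcal M_n-\mathcal M_{n-1})=\tfrac12\sum_{k<n}c_k\|v^n-v^k\|^2\ge\tfrac12a_{n,n}\|\delta^n\|^2.\qquad∎$$

**Proof of Theorem 1(a), (b).** Suppose $U^0,\dots,U^{n-1}$ and $V_{i-1}$ lie in $Q$. By (K1), the right side of (5) has maximum norm at most $a_{n,n}+\kappa$. By (3), $V_i\in Q$. This proves (a).

Put $\mathcal J_n(V)=E(V)+\frac12\sum_{k<n}b_{n,k}\|V-U^k\|^2$. Replace $W$ in $\mathcal J_n$ by its tangent plane at $V_{i-1}$. The result is a convex quadratic that majorizes $\mathcal J_n$ on $Q$ and equals it at $V_{i-1}$. By (5), its minimizer is $V_i$. Hence $\mathcal J_n(V_i)\le\mathcal J_n(V_{i-1})$, and so $\mathcal J_n(U^n)\le\mathcal J_n(U^{n-1})$. Expanding the squares,

$$E(U^n)-E(U^{n-1})\le-\langle v^n,\delta^n\rangle+\tfrac12a_{n,n}\|\delta^n\|^2.$$

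Lemma 4 now gives $\mathcal E_n\le\mathcal E_{n-1}$. Also, (K2) gives $\mathcal J_n(U^{n-1})\le\mathcal J_{n-1}(U^{n-1})$, which proves the second energy law. ∎

## 4. The linear problem and time regularity

We use the standard fractional Grönwall inequality: if $y\ge0$ is bounded and $y\le a+C\omega_\alpha*y$, then $y(t)\le aE_\alpha(Ct^\alpha)$.

**Lemma 5.** Let $K$ be admissible.

(i) $\mathcal R(t)$ is symmetric positive semidefinite, $\|\mathcal R(t)\|_\infty\le K(t)$, and $\int_0^\infty\|\mathcal R\|_\infty\,dt\le1/\kappa$.

(ii) If $\|G(t)\|_\infty\le\kappa$ on $[0,T]$, then $\mathcal S_KG$ takes values in $Q$, and

$$\max_{[0,T]}\|\mathcal S_KG-\mathcal S_{\omega_\alpha}G\|_\infty\le\epsilon_K:=4\kappa^{-1}\|A\|_\infty^2\|K-\omega_\alpha\|_{L^1(0,T)}.$$

*Proof.* For $\lambda>0$, let $e_\lambda$ solve $e_\lambda+\lambda K*e_\lambda=K$.

If $K=\omega_\alpha$, then $e_\lambda=-\lambda^{-1}\frac d{dt}E_\alpha(-\lambda t^\alpha)\ge0$, because $E_\alpha(-x)$ is completely monotone [19]. If $K$ is an exponential sum, then $e_\lambda(t)=\xi^{\mathsf T}\exp\big(-t(\operatorname{diag}(r_j)+\lambda\xi\xi^{\mathsf T})\big)\xi\ge0$, with $\xi_j=\sqrt{w_j}$.

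In both cases it follows that $e_\lambda\le K$. The Laplace transform $\widehat K/(1+\lambda\widehat K)$ shows that $\int_0^\infty e_\lambda\le1/\lambda$. Diagonalizing $A$ shows that $\mathcal R(t)$ is symmetric positive semidefinite.

Now take $\lambda=\max_iA_{ii}$ and write $A=\lambda I-\mathcal N$. Then $\|\mathcal N\|_\infty\le\lambda-\kappa$ and $\mathcal R=\sum_{j\ge0}\mathcal N^je_\lambda^{*(j+1)}$. Therefore

$$\|\mathcal R\|_\infty\le\sum_{j\ge0}(\lambda-\kappa)^je_\lambda^{*(j+1)}=e_\kappa,$$

which proves (i).

For (ii), put $\vartheta(t)=\lambda\int_0^te_\lambda\in[0,1]$. The function $U=\mathcal S_KG$ satisfies $U=(1-\vartheta)u^0+e_\lambda*(G+\mathcal NU)$. At a time where $\|U\|_\infty$ attains its maximum $\mu$, this gives

$$\mu-1\le\vartheta\,(1-\kappa/\lambda)(\mu-1).$$

Hence $\mu\le1$.

Finally put $y=(K-\omega_\alpha)*(G-A\mathcal S_{\omega_\alpha}G)$. The difference $Z=\mathcal S_KG-\mathcal S_{\omega_\alpha}G$ solves $Z+AK*Z=y$, so $Z=y-A\mathcal R*y$. The stated bound follows from (i) and $\kappa\le\|A\|_\infty$. ∎

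By Lemma 5, the map $u\mapsto\mathcal S_{\omega_\alpha}g(u)$ preserves $C([0,T];Q)$, and some power of it is a contraction. So (2) has a unique global solution with values in $Q$.

**Lemma 6.** Let $\nu\in\{0,\alpha\}$. For $j\ge1$ and $0<t\le T$,

$$\|u(t)-u^0\|_\infty\le Ct^\nu,\qquad\|u^{(j)}(t)\|_\infty+\|(g\circ u)^{(j)}(t)\|_\infty\le C_jt^{\nu-j}.$$

For $\nu=0$ the constants are independent of $u^0$. For $\nu=\alpha$ they depend on a bound for $\|Au^0\|_\infty$.

*Proof.* The first bound follows from $u\in Q$ and $u-u^0=\mathcal R*(g(u)-Au^0)$.

Put $S(t)=I-\int_0^t\mathcal R(s)A\,ds$. The Laplace transforms of $\mathcal R$ and $S$ are $(z^\alpha+A)^{-1}$ and $z^{\alpha-1}(z^\alpha+A)^{-1}$. Fix $\vartheta$ with $\pi/2<\vartheta<\min\{\pi,\pi/(2\alpha)\}$. By (3), $\|(z^\alpha+A)^{-1}\|_\infty\le C|z|^{-\alpha}$ for $|\arg z|\le\vartheta$. Laplace inversion along the rays $\arg z=\pm\vartheta$, joined by an arc of radius $1/t$, gives

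$$\|\mathcal R^{(i)}(t)\|_\infty\le C_it^{\alpha-1-i},\qquad\|S^{(i)}(t)\|_\infty\le C_it^{-i}.$$

Since also $S^{(j)}u^0=-\mathcal R^{(j-1)}Au^0$, we get $\|t^jS^{(j)}(t)u^0\|_\infty\le Ct^\nu$ for $j\ge1$.

We now use Angenent's scaling argument [18]. The function $u_\theta(t)=u(\theta t)$ solves

$$u_\theta=u^0+\theta^\alpha\omega_\alpha*(g(u_\theta)-Au_\theta).$$

The linearization is an invertible Volterra operator on $C([0,T];\mathbb R^M)$. By the implicit function theorem, $\theta\mapsto u_\theta$ is smooth near $\theta=1$. Thus $u$ is smooth for $t>0$, and $u_j=t^ju^{(j)}$ and $g_j=t^j(g\circ u)^{(j)}$ are bounded.

Differentiate the identity

$$u_\theta(t)=S(\theta t)u^0+\int_0^t\theta\,\mathcal R(\theta(t-s))\,g(u_\theta(s))\,ds$$

$j$ times at $\theta=1$. This gives

$$\|u_j(t)\|_\infty\le Ct^\nu+C\sum_{i=0}^j(\omega_\alpha*\|g_i\|_\infty)(t).\tag{13}$$

By the chain rule, $g_j-g'(u)u_j$ is a polynomial in $u_1,\dots,u_{j-1}$ with bounded coefficients and no constant term. Induction and Grönwall's inequality give $\|u_j\|_\infty+\|g_j\|_\infty\le C$. Inserting this in (13) gives $\|u_j\|_\infty\le Ct^\nu$. The chain rule then gives the same bound for $g_j$. ∎

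## 5. Convergence of Scheme A

We use Lemma 6 with $\nu=\alpha$. Let $d=p$ if all step ratios lie in $[\rho^{-1},\rho]$, and $d=1$ otherwise. Then $q=\min\{d+1-\alpha,1+m\alpha\}$. Write $\Xi=\Xi(\alpha,q)$.

If $t_k\in(T_{j-1},T_j]$, then $t_k\ge T_j/L$. Hence $\tau_k/t_k\le H_j/T_j$ and

$$t_k^\alpha(\tau_k/t_k)^q\le\Xi.\tag{14}$$

Lemma 6 also gives

$$\|u(t)-u(s)\|_\infty\le C(t^\alpha-s^\alpha)\le Ct^{\alpha-1}(t-s),\qquad 0\le s<t.\tag{15}$$

**Lemma 7.** The truncation error $R_n=\mathsf D_nu-\partial_t^\alpha u(t_n)$ satisfies $\|R_n\|_\infty\le C\,\Xi\,t_n^{-\alpha}$.

*Proof.* We first show that

$$\|(u-\widehat u)(s)\|_\infty\le Ct_k^{\alpha-d-1}\tau_k^d\,(t_k-s),\qquad s\in[t_{k-1},t_k]\subset J_j.\tag{16}$$

*The bound with $d=1$ holds on every mesh.* For $u-\Pi u$, use the bound on $u''$ if $\tau_k\le t_k/2$, and use (15) otherwise.

For the correction on an active $J_j$, (11) gives, for any function $y$,

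$$\sup_{J_j}\|(P_{j-1}y)''\|_\infty\le CH_{j-1}^{-2}\sup_{J_{j-1}}\|y\|_\infty.\tag{17}$$

If $H_{j-1}\le T_{j-1}/2$, apply (17) to $u$ minus its linear Taylor polynomial at $T_{j-1}$. Otherwise apply it to $u-u^0$. In both cases $\|(P_{j-1}u)''\|_\infty\le CT_{j-1}^{\alpha-2}$ on $J_j$. Since $t_k\le(1+\rho)T_{j-1}$, this proves (16) with $d=1$.

*The case $d=p$.* For $j\le2$, the ratio $\tau_k/t_k$ is bounded below, so the previous bound suffices. For $j\ge3$, the interval $J_j$ is active and $T_j\le(1+\rho+\rho^2)T_{j-2}$. Apply (17) to $u$ minus its Taylor polynomial of degree $p$ at $T_{j-1}$. This yields

$$\|(u-P_{j-1}u)''\|_\infty\le CH_j^{p-1}T_j^{\alpha-p-1}\quad\text{on }J_j.$$

Since $u-\widehat u=(I-\Pi)(u-P_{j-1}u)$ on $J_j$, (16) follows.

By (8), $R_n=\int_0^{t_n}w(t_n-s)(u-\widehat u)(s)\,ds$. By (14) and (16), $\|u-\widehat u\|_\infty\le C\Xi$. So the range $s\le t_n/2$ contributes at most $C\Xi t_n^{-\alpha}$.

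Let $\tau$ be the largest $\tau_k$ with $t_n/2<t_k\le t_n$. For $s>t_n/2$, (16) gives

$$\|(u-\widehat u)(s)\|_\infty\le Ct_n^{\alpha-d-1}\tau^d\min\{\tau,t_n-s\}.$$

By (9) and (14), this range contributes at most $C(\tau/t_n)^{d+1-\alpha}\le C\Xi t_n^{-\alpha}$. ∎

**Proof of Theorem 1(c).** Put $\eta_n=\|U^n-u(t_n)\|_\infty$ and $\eta_n^*=\max_{k<n}\eta_k$. At step $n$, put $x_i=\|V_i-u(t_n)\|_\infty$. By (3), (5) and (K1),

$$a_{n,n}x_i\le\sum_{k<n}b_{n,k}\eta_k+\ell x_{i-1}+\|R_n\|_\infty,\qquad 0\le i\le m.\tag{18}$$

By (15), $x_{-1}\le\eta_n^*+Ct_n^{\alpha-1}\tau_n$. Iterating (18) with $a_{n,n}^{-1}=\Gamma(2-\alpha)\tau_n^\alpha$ gives

$$x_{m-1}\le C\big(\eta_n^*+\|R_n\|_\infty+t_n^{\alpha-1}\tau_n^{1+m\alpha}\big).$$

The last term is at most $C\Xi$, by (14). Now (18) with $i=m$ and Lemma 7 give

$$\mathsf D_n\eta\le C_1\big(\eta_n^*+\Xi\,\omega_{1-\alpha}(t_n)\big).\tag{19}$$

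We finish with a barrier argument in the spirit of [15]. Choose $\delta>0$ with $\omega_{1-\alpha}(2\delta)=4C_1$. If some $\tau_k>\delta$, then $\Xi\ge\delta^\alpha(\delta/T)^q$, and the claim follows from $\eta_n\le2$.

Otherwise set $y_0=0$ and $y_n=e^{t_n/\delta}$ for $n\ge1$. This sequence increases, and $\Pi y(s)\le y_n/e$ for $s\le t_n-2\delta$. By (K1) and (8),

$$\mathsf D_ny\ge\tfrac9{10}(1-e^{-1})\,\omega_{1-\alpha}(2\delta)\,y_n\ge2C_1y_n.$$

Also $\mathsf D_ny\ge b_{n,0}y_n\ge\omega_{1-\alpha}(t_n)$. Averaging these two bounds shows that $Y=2C_1\Xi y$ satisfies

$$\mathsf D_nY\ge C_1\big(Y_n+\Xi\,\omega_{1-\alpha}(t_n)\big).$$

If $\eta_k\le Y_k$ for all $k<n$, then (19) gives $\mathsf D_n(\eta-Y)\le0$, and (K1) gives $\eta_n\le Y_n$. By induction, $\eta_n\le2C_1e^{T/\delta}\,\Xi$ for all $n$. ∎

## 6. Analysis of Scheme B

The following Gaussian quadrature construction is standard; compare [17].

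**Lemma 8.** For each $n\ge1$ there is an admissible sum $K_n\le\omega_\alpha$ of $n(2n+1)$ exponentials with $\|K_n-\omega_\alpha\|_{L^1(0,T)}\le C4^{-\alpha n}$.

*Proof.* We have $\omega_\alpha(t)=\int_0^\infty e^{-rt}\,d\mu(r)$ with $d\mu=\pi^{-1}\sin(\pi\alpha)\,r^{-\alpha}dr$. Discard the range $r>4^n/T$. This costs at most $\int_{4^n/T}^\infty r^{-1}d\mu\le C4^{-\alpha n}$ in $L^1$.

Apply the $n$-point Gauss rule for $\mu$ on $[0,1/T]$ and on each $[2^{i-1}/T,2^i/T]$, $1\le i\le2n$. On a cell $[a,b]$, the Gauss remainder is nonnegative. For $t\le T$ it is at most

$$\frac{t^{2n}e^{-at}}{(2n)!}\Big(\frac{b-a}2\Big)^{2n}\mu([a,b])\le4^{-n}\mu([a,b]).$$

These bounds sum to at most $C4^{-\alpha n}$. ∎

The next lemma is the key to the energy law. Its proof treats the memory as an augmented gradient flow, an idea from [14]. For α=1, energy decay of the second-order exponential scheme was proved in [11].

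**Lemma 9.** Suppose $\|G\|_\infty\le\kappa$ on $[0,T_n]$, and $G(t)=g_0+\frac{t-T_{n-1}}{H_n}z$ on $(T_{n-1},T_n]$. Put $U=\mathcal S_KG$, $v=G-AU$, and

$$\mathcal H=\tfrac12\langle AU,U\rangle-\langle g_0,U\rangle+\tfrac12K*\|v\|^2.$$

Then $\mathcal H(T_n)-\mathcal H(T_{n-1})\le\frac12\langle z,\Phi_nz\rangle$.

*Proof.* It suffices to treat exponential sums. Indeed, along the kernels of Lemma 8, Lemma 5(ii) shows that $U$ and $v$ converge uniformly. The vector $\Phi_nz$ also converges, being a difference of two solution values. So the inequality passes to the limit $K=\omega_\alpha$.

Let $K=\sum_jw_je^{-r_jt}$. Put $y_j=e^{-r_j\cdot}*v$ and $m_j=e^{-r_j\cdot}*\|v\|^2$. The Cauchy–Schwarz inequality gives $r_j\|y_j\|^2\le m_j$. Therefore

$$\langle v,y_j'\rangle-\tfrac12m_j'=\tfrac12\|v\|^2-r_j\langle v,y_j\rangle+\tfrac12r_jm_j\ge\tfrac12\|v-r_jy_j\|^2=\tfrac12\|y_j'\|^2.\tag{20}$$

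Put $X=(\sqrt{w_j}\,y_j)_j$ and $BX=\sum_j\sqrt{w_j}X_j$. Then $U=u^0+BX$ and

$$X'+\mathsf AX=B^{\mathsf T}(G-Au^0),\qquad\mathsf A=\operatorname{diag}(r_jI)+B^{\mathsf T}AB.$$

The matrix $\mathsf A$ is symmetric positive definite, and $\mathcal R(t)=Be^{-t\mathsf A}B^{\mathsf T}$.

Inside $J_n$, write $s=(t-T_{n-1})/H_n$ and $Y=X'$. Then $AU-g_0=sz-v$. Summing (20) with weights $w_j$ gives

$$\mathcal H'\le s\langle B^{\mathsf T}z,Y\rangle-\tfrac12\|Y\|^2,\qquad\text{where}\quad Y'+\mathsf AY=B^{\mathsf T}z/H_n.$$

Work in an orthonormal eigenbasis of $\mathsf A$. For an eigenvalue $\lambda$, put $x=\lambda H_n>0$, and write the corresponding component of $B^{\mathsf T}z$ as $xa$. The component of $Y$ is then $a+be^{-xs}$ for some real $b$, which depends on the history. The contribution of this component to $\langle z,\Phi_nz\rangle$ is $H_na^2(x-1+e^{-x})$.

Direct integration gives

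$$\int_0^1\Big[xas\,(a+be^{-xs})-\tfrac12(a+be^{-xs})^2\Big]ds-\tfrac12a^2(x-1+e^{-x})=-\frac{e^{-x}}2\Big[(a+b)^2+b^2\Big(\frac{\sinh x}x-1\Big)\Big].$$

The right side is nonpositive for all $a,b$ and all $x>0$. Multiplying by $H_n$ and summing over the eigenbasis proves the lemma. ∎

**Proof of Theorem 2(a).** With $z=z_i$ and $i\ge1$, the forcing (6) is a convex combination of $g(U^{n-1})$ and $g(V_{i-1})$. With $z=z_0$ it equals $g(U^{n-1})$. Induction on $n$ and $i$, using Lemma 5(ii), shows that all $V_i$ and all $U(t)$ lie in $Q$.

**Proof of Theorem 2(b).** Put

$$\mathcal B(V)=W(V)-W(U^{n-1})-\langle g(U^{n-1}),V-U^{n-1}\rangle,\qquad\Psi_i=\mathcal B(V_i)-\tfrac12\langle z_i,\Phi_nz_i\rangle.$$

Lemma 9 with $g_0=g(U^{n-1})$ gives

$$\mathcal E(T_n)-\mathcal E(T_{n-1})=\mathcal H(T_n)-\mathcal H(T_{n-1})-\mathcal B(V_m)\le-\Psi_m.$$

On $Q$, the function $\mathcal B$ is convex and nonnegative, so $\Psi_0\ge0$. By (7), $\nabla\mathcal B(V_{i-1})=z_i$ and $V_i-V_{i-1}=\Phi_n(z_i-z_{i-1})$. Since $\Phi_n$ is symmetric positive semidefinite,

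$$\begin{aligned}\Psi_i-\Psi_{i-1}&\ge\langle z_i,\Phi_n(z_i-z_{i-1})\rangle-\tfrac12\langle z_i,\Phi_nz_i\rangle+\tfrac12\langle z_{i-1},\Phi_nz_{i-1}\rangle\\&=\tfrac12\langle z_i-z_{i-1},\Phi_n(z_i-z_{i-1})\rangle\ge0.\end{aligned}$$

Hence $\Psi_m\ge0$, which proves (b).

**Proof of Theorem 2(c).** Let $\nu\in\{0,\alpha\}$ be as in Lemma 6, and write $\Xi=\Xi(\alpha+\nu,q)$.

On $J_n$, the oscillation of $g(u)$ is at most $CT_n^\nu(H_n/T_n)$, and its linear interpolation error is at most $CT_n^\nu(H_n/T_n)^2$. These bounds follow from the derivative estimates of Lemma 6 if $H_n\le T_n/2$, and from $\|u(t)-u^0\|_\infty\le Ct^\nu$ otherwise.

Put

$$\delta(t)=\|G(t)-g(u(t))\|_\infty,\qquad\eta(t)=\epsilon_K+\sup_{s\le t}(\omega_\alpha*\delta)(s).$$

Lemma 5 and $K\le\omega_\alpha$ give $\|U(t)-u(t)\|_\infty\le\eta(t)$.

Fix $n$. Let $G_i$ be the forcing (6) with $z=z_i$, and put $x_i=\sup_{J_n}\|G_i-g(u)\|_\infty$. Split the convolution with $\mathcal R$ at $T_{n-1}$. Since $\omega_\alpha$ decreases,

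$$\|V_i-u(T_n)\|_\infty\le\eta(T_{n-1})+CH_n^\alpha x_i.$$

It follows that

$$x_0\le\ell\,\eta(T_{n-1})+CT_n^\nu\frac{H_n}{T_n},\qquad x_i\le\ell\,\eta(T_{n-1})+CH_n^\alpha x_{i-1}+CT_n^\nu\Big(\frac{H_n}{T_n}\Big)^2.$$

After $m$ iterations we obtain, for $t\in(T_{n-1},T_n]$,

$$\delta(t)\le x_m\le C\eta(T_{n-1})+CT_n^\nu(H_n/T_n)^q\le C\eta(t)+C\,\Xi\,t^{-\alpha}.$$

Now convolve with $\omega_\alpha$. We have $\omega_\alpha*t^{-\alpha}=\Gamma(1-\alpha)$, and $\omega_\alpha*\eta$ is nondecreasing because $\eta$ is nonnegative and nondecreasing. Hence

$$\eta\le\epsilon_K+C\Xi+C\omega_\alpha*\eta.$$

Grönwall's inequality gives $\eta\le C(\Xi+\epsilon_K)$. ∎

## 7. Remarks

**Spatial error.** Let $\mathcal L=-\varepsilon^2\Delta_h$, and let $u^0$ be the grid restriction of $\phi(0)$. The grid restriction of the PDE solution satisfies (2) with residual $r_h=\varepsilon^2(\Delta-\Delta_h)\phi$. Lemma 5(i) and Grönwall's inequality give $\|u-\phi\|_\infty\le C\sup_t\|r_h\|_\infty$. Under the consistency bound $r_h=O(h^2)$ used in [1], both theorems therefore hold for the PDE with an added term $O(h^2)$.

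**Cost of Scheme B.** On the grids of [1], the cosine transform diagonalizes $A$. For a kernel with $n_e$ exponentials, $\mathsf A$ then splits into $M$ blocks of size $n_e$. These can be diagonalized once, independently of the time mesh. Each step then costs $O(n_eM+(m+1)M\log M)$ operations. For fixed α this is the same order as the fast scheme of [1].

**Limitations.** Condition (4) is not optimized and makes $L$ very large, and the error constant of Theorem 1 depends on $L$. That theorem shows which orders are attainable; Scheme B is the one intended for computation. Scheme A also needs to know, one step ahead, whether $H_{j+1}\ge H_j/\rho$. Our error constants are not uniform as α→1. We report no numerical experiments.
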